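\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Pathwise mild solutions of quasilinear SPDEs\\ by a stopped Picard iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuehn and Neam\c tu showed that a class of quasilinear parabolic stochastic partial differential equations (SPDEs), motivated by cross-diffusion, has unique local pathwise mild solutions. We give a short proof of their theorem. The It\^o integral is treated as a second unknown, which removes the stochastic convolution and leaves a single inequality of Gronwall type. Uniqueness follows at once. Existence follows from a Picard iteration in which each iterate is stopped when it leaves a fixed ball. We also recover the maximal solution and its blow-up criterion.
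\end{abstract}

\section{Introduction}

We consider the quasilinear Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\mathrm{d}u(t)=[-A(u(t))u(t)+F(t,u(t))]\dd t+\sigma(t,u(t))\dd W(t),\quad t\in[0,T],\\
u(0)=u_0,
\end{cases}
\end{equation}
in a Hilbert space, with sectorial operators $A(x)$ and a cylindrical Brownian motion $W$. Such equations arise when noise is added to cross-diffusion systems like the Shigesada--Kawasaki--Teramoto model.

The evolution system $U^u(t,s)$ generated by $-A(u(\cdot))$ depends on the solution up to time $t$, so it cannot be integrated against $\mathrm{d}W(s)$ in the sense of It\^o. Pronk and Veraar \cite{PV} resolved this problem for random generators by a formal integration by parts. For \eqref{eq} their formula reads
\begin{equation}\label{pms}
\begin{split}
u(t)={}&U^u(t,0)u_0+U^u(t,0)\int_0^t\sigma(r,u(r))\dd W(r)+\int_0^tU^u(t,s)F(s,u(s))\dd s\\
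&+\int_0^tU^u(t,s)A(u(s))\int_s^t\sigma(r,u(r))\dd W(r)\dd s .
\end{split}
\end{equation}
(The last term has a plus sign because our generator is $-A$.) The main theorem of Kuehn and Neam\c tu \cite[Theorem 3.24]{KN} states that \eqref{pms} has a unique local solution, called a pathwise mild solution. Their proof starts from the linear stochastic theory of \cite{PV}. It then nests two contraction arguments, one for $A$ and one for $F$ and $\sigma$, and in each it estimates \eqref{pms} term by term.

There are other approaches to \eqref{eq}. Hornung \cite{Ho} and Agresti and Veraar \cite{AV} construct strong solutions by combining stochastic maximal regularity with a truncation of the quasilinear term. This heavier machinery allows rougher noise than is considered here. Hocquet and Neam\c tu \cite{HN} use rough paths, and Bechtel and Theewis \cite{BTh} use Yamada--Watanabe theory for scalar equations. Dhariwal, Huber and Neam\c tu \cite{DHN} relate pathwise mild solutions to weak solutions.
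\medskip

Our proof has three steps.
\begin{enumerate}
\item Under the hypotheses of \cite{KN}, the process $M=\int\sigma(u)\dd W$ takes values in the domain of $A$. Hence \eqref{pms} is the mild form of the system
\[
w'+A(u)w=F(u)-A(u)M,\qquad \mathrm{d}M=\sigma(u)\dd W,\qquad u=w+M .
\]
The first equation is handled path by path, and the second is a plain It\^o integral.
\item On bounded sets of paths, the Picard map of this system satisfies the same integral inequality as that of an ordinary stochastic differential equation (Lemma \ref{key}).
\item Bounded sets of paths are not invariant under this map, since an It\^o integral is in general unbounded on every time interval. We therefore stop each iterate when it leaves a ball. The Picard increments are summable, and this keeps the infimum of all the stopping times positive.
\end{enumerate}
The iteration needs no truncation, no small time horizon and no existence theory for linear SPDEs. Apart from basic It\^o calculus, its only input is the deterministic linear theory recalled in Theorem \ref{lin}.

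The ingredients have precedents. Subtracting the noise is a classical device \cite{BT}, and for linear equations the identity behind the first step appears in \cite[Section 4]{PV} and \cite[Appendix A]{KN}. We compare two evolution systems as in the deterministic theory of Sobolevskii, Amann and Yagi, see \cite[Chapter 5]{Ya}. The third step is close in spirit to a lemma of Glatt-Holtz and Ziane \cite[Lemma 5.1]{GZ}, which extracts a positive stopping time from a sequence that is Cauchy up to exit times. Our contribution is to combine these ideas so that one estimate and one iteration suffice.

\section{Preliminaries}

Fix $T>0$ and a probability space with a complete, right-continuous filtration $(\cF_t)_{t\ge0}$. Let $W$ be a cylindrical $(\cF_t)$-Brownian motion on a Hilbert space $H$. All Hilbert spaces are separable, and are complexified for spectral statements. We write $\cL_2$ for Hilbert--Schmidt operators.

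Let $D\hookrightarrow X$ be densely embedded Hilbert spaces, and let $A(t)$, $t\in[0,T]$, be deterministic operators in $X$ with domain $D$. Suppose that the following conditions hold for some $L\ge1$, $\varphi\in(0,\pi/2)$, $\nu\in(0,1]$ and $\delta\in(1-\nu,1)$.
\begin{itemize}
\item[(A1)] The spectrum of $A(t)$ lies in $\Sigma_\varphi=\{\lambda\ne0:|\arg\lambda|<\varphi\}$, and $\|(\lambda-A(t))^{-1}\|_{\cL(X)}\le L/(1+|\lambda|)$ for $\lambda\notin\Sigma_\varphi$.
\item[(A2)] $L^{-1}\|x\|_D\le\|A(t)x\|_X\le L\|x\|_D$ for $x\in D$.
\item[(A3)] $\|A(t)^\nu(A(t)^{-1}-A(s)^{-1})\|_{\cL(X)}\le L|t-s|^\delta$.
\end{itemize}
These imply the Acquistapace--Terreni conditions. For $x\in D$ the function $A(\cdot)x$ is Borel, being the pointwise limit of the continuous functions $(A(\cdot)^{-1}+\varepsilon)^{-1}x$ as $\varepsilon\downarrow0$.

\begin{theorem}\label{lin}
There is a strongly continuous family $U(t,s)\in\cL(X)$, $0\le s\le t\le T$, with $U(s,s)=\mathrm{Id}$ and $U(t,r)U(r,s)=U(t,s)$ for $s\le r\le t$, that has the following properties.
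\begin{itemize}
\item[\rm(U1)] For $s<t$ we have $U(t,s)X\subset D$ and $\partial_tU(t,s)=-A(t)U(t,s)$. For $x\in D$, the right derivative of $s\mapsto U(t,s)x$ is $U(t,s)A(s)x$.
\item[\rm(U2)] For $s<t$, $0\le\eta\le\theta\le1$ and $x\in X$,
\begin{align*}
\|A(t)^\theta U(t,s)A(s)^{-\eta}\|_{\cL(X)}&\le C(t-s)^{\eta-\theta},\\
\|U(t,s)x\|_X&\le C(t-s)^{\nu-1}\|A(s)^{\nu-1}x\|_X .
\end{align*}
\item[\rm(U3)] For $1<p<\infty$ and $g\in L^p(0,T;X)$, the problem $y'+Ay=g$, $y(0)=0$, has a solution $y\in W^{1,p}(0,T;X)$ with $\|y\|_{L^p(0,T;D)}\le C\|g\|_{L^p(0,T;X)}$.
\end{itemize}
\end{theorem}

For the existence of $U$ and (U1) see \cite[Theorem 2.3]{Ac} and \cite[Section 2]{Sch}. The estimates (U2) are collected in \cite[Lemma 2.6]{PV}; see also \cite[Chapter 3]{Ya}. Property (U3) is deterministic maximal regularity in Hilbert space, see \cite[Theorem 3.2]{HM} and \cite{PS}. It is needed only to allow $\nu<1$ and drifts $F$ that are merely measurable in time (Remark \ref{schauder}).

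The constants $C$ depend only on $L$, $\varphi$, $T$ and the exponents. Indeed, if they were unbounded along a sequence of families, the orthogonal sum of these families on $\ell^2(X)$ would satisfy (A1)--(A3) and violate the theorem.

For $x\in X$ and $g\in L^1(0,T;X)$ put
\[
S(x,g)(t)=U(t,0)x+\int_0^tU(t,s)g(s)\dd s .
\]
Duhamel's formula says that
\begin{equation}\label{duhamel}
y=S(y(0),y'+Ay)\qquad\text{for all }y\in W^{1,1}(0,T;X)\cap L^1(0,T;D).
\end{equation}
For $y\in\cC^1([0,T];D)$ this follows by integrating the bounded right derivative of the continuous function $s\mapsto U(t,s)y(s)$. The general case follows by density.

We need one estimate for It\^o integrals.

\begin{proposition}\label{ito}
Let $0<\delta<1/2-2/p$, let $\tau\le T$ be a stopping time, and let $G$ be a progressively measurable $\cL_2(H,D)$-valued process with bounded paths. Then $J=\int_0^\cdot G\dd W$ has $\delta$-H\"older paths in $D$, and
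\[
\E\|J\|^p_{\cC^\delta([0,\tau];D)}\le C\,\E\int_0^\tau\|G(s)\|^p_{\cL_2(H,D)}\dd s .
\]
\end{proposition}

\begin{proof}
We may assume that $G=0$ after $\tau$ and, by localization, that the expectation $m$ on the right is finite. The Burkholder--Davis--Gundy and H\"older inequalities give $\E\|J(t)-J(s)\|_D^p\le Cm|t-s|^{p/2-1}$. Now apply Kolmogorov's continuity criterion.
\end{proof}

\section{Quasilinear SPDEs}

Let $D\hookrightarrow Z\hookrightarrow Y\hookrightarrow X$ be densely embedded Hilbert spaces, normed so that the embeddings are contractions. Fix exponents
\begin{equation}\label{exponents}
0\le\alpha<\beta<\nu\le1,\qquad 1-\nu<\delta<\min\{\beta-\alpha,1/2\}.
\end{equation}
Let $\cO\subset Z$ be open, for instance a ball or $Z$ itself. For each $x\in\cO$ we are given an operator $A(x)$ in $X$ with domain $D$, and progressively measurable processes $F(\cdot,x)$ in $X$ and $\sigma(\cdot,x)$ in $\cL_2(H,D)$. We assume that for each $n$ there are constants $L_n$ and $\varphi_n$ such that the following conditions hold for all $x,y\in\cO$ with $\|x\|_Z,\|y\|_Z\le n$ and all $(t,\omega)$.
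\begin{itemize}
\item[(Q1)] $A(x)$ satisfies (A1) and (A2) with the constants $L_n$ and $\varphi_n$.
\item[(Q2)] $A(x)^\alpha$ and $A(x)^\beta$ have domains $Y$ and $Z$. The norms $\|A(x)^\alpha\cdot\|_X$ and $\|A(x)^\beta\cdot\|_X$ are equivalent to those of $Y$ and $Z$, with constant $L_n$.
\item[(Q3)] $\|A(x)^\nu(A(x)^{-1}-A(y)^{-1})\|_{\cL(X)}\le L_n\|x-y\|_Y$.
\item[(Q4)] $\|F(t,x)\|_X+\|\sigma(t,x)\|_{\cL_2(H,D)}\le L_n$, and
\[
\|F(t,x)-F(t,y)\|_X+\|\sigma(t,x)-\sigma(t,y)\|_{\cL_2(H,D)}\le L_n\|x-y\|_Z .
\]
\end{itemize}
The initial value $u_0$ is $\cF_0$-measurable, takes values in $\cO$, and satisfies $\|u_0\|_Z\le R$ for a constant $R$.

We measure paths in the norm of $\cB([0,t];Z)\cap\cC^\delta([0,t];Y)$, where $\cB$ denotes bounded functions:
\[
|y|_t=\sup_{0\le s\le t}\|y(s)\|_Z+\sup_{0\le r<s\le t}\frac{\|y(s)-y(r)\|_Y}{(s-r)^\delta}.
\]
Closed balls of $Z$ are weakly compact, hence closed in $Y$. So if $y$ is continuous in $Y$ and $t>0$, both suprema can be restricted to rational times below $t$. In particular $t\mapsto|y|_t$ is left-continuous. If $y$ is also adapted, then $|y|_t$ is adapted and $y$ is progressively measurable in $Z$. A process given on a random interval $[0,\tau]$ is always continued as a constant after $\tau$.

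\begin{definition}
A \emph{local pathwise mild solution} $(u,\tau)$ of \eqref{eq} consists of a stopping time $0<\tau\le T$ and an adapted $\cO$-valued process $u$ on $[0,\tau]$ such that, almost surely, $|u|_\tau<\infty$ and \eqref{pms} holds for all $t\le\tau$.
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{exponents} and {\rm(Q1)--(Q4)}. Then \eqref{eq} has a local pathwise mild solution $(u,\tau)$. In particular,
\[
u\in\cB([0,\tau];Z)\cap\cC^\delta([0,\tau];Y)\quad\text{a.s.}
\]
Any two local pathwise mild solutions agree a.s.\ on their common interval. If $\cO=Z$, then $\tau$ can be chosen so that
\begin{equation}\label{tail}
\PP(\tau<t)\le Ct,\qquad 0\le t\le T,
\end{equation}
where $C$ depends only on $R$, $T$, the exponents and the constants $L_n,\varphi_n$.
\end{theorem}

\begin{remark}
The hypotheses of \cite{KN} imply ours. There, too, the domains are constant and the norms of the fractional domains are identified with those of fixed spaces. Their conditions $\beta\ge1/2$ and $\beta+\nu>1+\alpha$ ensure that the range of $\delta$ in \eqref{exponents} is not empty. Their $\sigma$ takes values in $\cL_2(H,X_{2\beta})$, where $X_{2\beta}\hookrightarrow D$ is the domain of $A^{2\beta}$. Their Lipschitz conditions have $\|x-y\|_X$ in place of $\|x-y\|_Z$. Their formulation up to the exit time from a ball is recovered in Theorem \ref{maximal} and Remark \ref{variants}.
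\end{remark}

For the proof, fix $p<\infty$ with
\begin{equation}\label{p}
0<2/p<\min\{\nu-\beta,\ \nu+\delta-1,\ 1/2-\delta\}.
\end{equation}
From now on $C$ denotes deterministic constants, which may depend on a radius $n$. Applying (Q3) to the vector $A(y)z$ gives
\begin{equation}\label{lipA}
\|A(x)^{\nu-1}(A(x)-A(y))z\|_X\le C\|x-y\|_Y\|z\|_D,\qquad z\in D.
\end{equation}
Moreover $\|A(x)^{\nu-1}\|_{\cL(X)}\le C$ by (Q1), and $(x,z)\mapsto A(x)z$ is Borel by the approximation used in Section 2.

We begin with a deterministic lemma. Let $\cV_n$ be the set of paths $v:[0,T]\to\cO$ with $|v|_T\le n$. For $v\in\cV_n$ the operators $A(v(t))$ satisfy (A1)--(A3), with constants independent of $v$. We write $U^v$ and $S_v$ for the corresponding $U$ and $S$.

Let $x\in Z$ and $g\in L^p(0,T;X)$. By Theorem \ref{lin}, with $(\theta,\eta)=(1,\beta)$ in (U2), and by \eqref{duhamel}, the function $y=S_v(x,g)$ lies in $W^{1,1}(0,T;X)\cap L^1(0,T;D)$ and satisfies
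\begin{equation}\label{strong}
y'+A(v)y=g,\qquad \|s^{1-\beta}y(s)\|_{L^p(0,T;D)}\le C\big(\|x\|_Z+\|g\|_{L^p(0,T;X)}\big).
\end{equation}

\begin{lemma}\label{det}
Let $v,\bar v\in\cV_n$, $x\in Z$, $g\in L^p(0,T;X)$ and $t\le T$.
\begin{itemize}
\item[\rm(i)] $|S_v(x,g)|_t\le C\|x\|_Z+C\|A(v)^{\nu-1}g\|_{L^p(0,t;X)}$.
\item[\rm(ii)] If $v(0)=\bar v(0)$, then
\[
|S_v(x,g)-S_{\bar v}(x,g)|_t^p\le C\big(\|x\|_Z+\|g\|_{L^p(0,T;X)}\big)^p\int_0^t|v-\bar v|_s^p\dd s .
\]
\item[\rm(iii)] $S_v(x,g)(t)\in Z$ depends continuously on $(v,x,g)$, $v\in\cV_n$, with respect to the norm of $\cC([0,t];Y)\times Z\times L^p(0,t;X)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a=1+\beta-\nu$. For the moment let $g$ be merely integrable, and set
\[
y=S_v(x,g),\qquad I(t)=\|x\|_Z+\int_0^t(t-s)^{-a}\|A(v(s))^{\nu-1}g(s)\|_X\dd s .
\]
Splitting $U^v(t,s)$ at the midpoint of $[s,t]$ and using both parts of (U2), we get
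\[
\|U^v(t,s)z\|_Z+(t-s)^{\alpha-\beta}\|U^v(t,s)z\|_Y\le C(t-s)^{-a}\|A(v(s))^{\nu-1}z\|_X .
\]
Since $U^v$ is also uniformly bounded on $Z$, it follows that $\|y(t)\|_Z\le CI(t)$. Next, (U1) and (U2) give $\|U^v(t,s)z-z\|_X\le C(t-s)^\beta\|z\|_Z$. The moment inequality $\|\cdot\|_Y\le C\|\cdot\|_X^{1-\alpha/\beta}\|\cdot\|_Z^{\alpha/\beta}$ turns this into $\|U^v(t,s)z-z\|_Y\le C(t-s)^{\beta-\alpha}\|z\|_Z$. Therefore
\begin{align*}
\|y(t)-y(s)\|_Y&\le\|U^v(t,s)y(s)-y(s)\|_Y+\int_s^t\|U^v(t,r)g(r)\|_Y\dd r\\
&\le C(t-s)^{\beta-\alpha}\big(I(s)+I(t)\big).
\end{align*}
As $\delta<\beta-\alpha$, we have shown that
\begin{equation}\label{basic}
|S_v(x,g)|_t\le C\sup_{s\le t}I(s).
\end{equation}
H\"older's inequality now gives (i), because $a<1-1/p$.

For (ii), let $\bar y=S_{\bar v}(x,g)$. By \eqref{strong} and Duhamel's formula for $A(v)$,
\[
S_{\bar v}(x,g)-S_v(x,g)=S_v\big(0,(A(v)-A(\bar v))\bar y\big).
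\]
By \eqref{lipA}, the quantity $I(t)$ belonging to the right-hand side is at most
\begin{equation}\label{compare}
C\int_0^t(t-s)^{-a}\,\|\bar y(s)\|_D\,\|v(s)-\bar v(s)\|_Y\dd s .
\end{equation}
If $v(0)=\bar v(0)$, then $\|v(s)-\bar v(s)\|_Y\le s^\delta|v-\bar v|_s$. With $b=1-\beta-\delta$, the integrand is then bounded by the product of
\[
(t-s)^{-a}s^{-b},\qquad s^{1-\beta}\|\bar y(s)\|_D,\qquad |v-\bar v|_s .
\]
Apply H\"older's inequality with exponents $q,p,p$, where $1/q=1-2/p$. By \eqref{p} we have $aq<1$ and $bq<(a+b)q<1$, so the first factor is bounded in $L^q(0,t)$ uniformly in $t\le T$. The second factor is controlled by \eqref{strong}. Thus \eqref{basic} gives (ii).

Finally, $\int_0^t(t-s)^{-a}\|\bar y(s)\|_D\dd s$ is finite for each $t$, since $\|\bar y\|_D$ is integrable and is in $L^p$ away from $0$. Hence \eqref{compare} tends to zero as $v\to\bar v$ in $\cC([0,t];Y)$. Together with (i) and linearity in $(x,g)$, this proves (iii).
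\end{proof}

We now make the It\^o integral a second unknown. For a pair of processes $\xi=(w,M)$ write
\[
u=w+M,\qquad \|\xi\|_t=|w|_t+\|M\|_{\cC^\delta([0,t];D)},
\]
so that $|u|_t\le\|\xi\|_t$. Define
\[
\Phi\xi=\Big(S_u\big(u_0,\,F(\cdot,u)-A(u)M\big),\ \int_0^\cdot\sigma(s,u(s))\dd W(s)\Big).
\]
Up to any stopping time, $\Phi\xi$ depends only on the values of $\xi$ up to that time.

\begin{lemma}\label{equiv}
Let $u$ be an adapted $\cO$-valued process on $[0,\tau]$ with $|u|_\tau<\infty$ a.s. Put $M=\int_0^\cdot\sigma(s,u(s))\dd W(s)$ and $\xi=(u-M,M)$. Then $\|\xi\|_\tau<\infty$ a.s., and the following are equivalent on $[0,\tau]$:
\begin{itemize}
\item[\rm(a)] $u$ satisfies \eqref{pms};
\item[\rm(b)] $\Phi\xi=\xi$;
\item[\rm(c)] $u\in L^1(0,\tau;D)$ and $u(t)=u_0+\int_0^t[F(s,u)-A(u)u]\dd s+M(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion follows from (Q4) and Proposition \ref{ito}. Formula \eqref{duhamel}, applied to the constant function with value $M(t)\in D$, gives
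\[
U^u(t,0)M(t)+\int_0^tU^u(t,s)A(u(s))M(t)\dd s=M(t).
\]
So the right-hand side of \eqref{pms} equals $M+S_u(u_0,F(\cdot,u)-A(u)M)$, and (a) is equivalent to (b). Next, (c) says that $w=u-M$ is a solution in $W^{1,1}(0,\tau;X)\cap L^1(0,\tau;D)$ of $w'+A(u)w=F(\cdot,u)-A(u)M$, $w(0)=u_0$. The right-hand side has bounded paths, so this is equivalent to (b) by \eqref{duhamel} and \eqref{strong}.
\end{proof}

For a stopping time $\tau\le T$, let $\cK(n,\tau)$ be the set of adapted pairs $\xi$ on $[0,\tau]$ such that, almost surely, $\xi(0)=(u_0,0)$, the path $u$ stays in $\cO$, and $\|\xi\|_\tau\le n$.

\begin{lemma}\label{key}
If $\xi,\bar\xi\in\cK(n,\tau)$, then $\Phi\xi$ is adapted, $\|\Phi\xi\|_\tau<\infty$ a.s., and
\begin{equation}\label{gronwall}
\E\|\Phi\xi-\Phi\bar\xi\|_{t\wedge\tau}^p\le C\int_0^t\E\|\xi-\bar\xi\|_{s\wedge\tau}^p\dd s,\qquad t\le T,
\end{equation}
with $C$ independent of $\tau$.
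\end{lemma}

\begin{proof}
The process $g=F(\cdot,u)-A(u)M$ and its analogue $\bar g$ are progressively measurable and bounded in $X$ by a constant. Hence the first two assertions follow from Lemma \ref{det}(i),(iii) and Proposition \ref{ito}. We have
\[
g-\bar g=F(\cdot,u)-F(\cdot,\bar u)-A(u)(M-\bar M)-(A(u)-A(\bar u))\bar M .
\]
So (Q1), (Q4) and \eqref{lipA} give $\|A(u(s))^{\nu-1}(g-\bar g)(s)\|_X\le C\|\xi-\bar\xi\|_s$. The first component of $\Phi\xi-\Phi\bar\xi$ is
\[
z=S_u(0,g-\bar g)+\big(S_u(u_0,\bar g)-S_{\bar u}(u_0,\bar g)\big).
\]
By Lemma \ref{det}(i),(ii), it satisfies $|z|_t^p\le C\int_0^t\|\xi-\bar\xi\|_s^p\dd s$ pathwise for $t\le\tau$. The bound for the second component follows from Proposition \ref{ito} and (Q4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Uniqueness.} Let $(u,\tau)$ and $(\bar u,\bar\tau)$ be solutions, and let $\xi$ and $\bar\xi$ be the fixed points given by Lemma \ref{equiv}. For $n\ge R$ put
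\[
\rho=\sup\{t\le\tau\wedge\bar\tau:\ \|\xi\|_t\le n,\ \|\bar\xi\|_t\le n\}.
\]
The norms are adapted, nondecreasing and left-continuous in $t$. Hence $\rho$ is a stopping time and $\xi,\bar\xi\in\cK(n,\rho)$. By \eqref{gronwall} and Gronwall's lemma, $\xi=\bar\xi$ on $[0,\rho]$. Almost surely, $\rho=\tau\wedge\bar\tau$ for all large $n$.
\smallskip

\emph{The iteration.} Start from $\xi_0=(w_0,0)$, where $w_0(t)=e^{-tA(u_0)}u_0$. This path is continuous in $Z$. It equals $S_{u_0}(u_0,0)$, where the subscript is the constant path. By Lemma \ref{det} it is adapted, and $|w_0|_T\le n-1$ for a deterministic $n$, which we now fix. Let $d(x)\in[0,\infty]$ be the distance in $Z$ from $x$ to $Z\setminus\cO$, and put
\[
r=\min\{1,d(u_0)/3\}>0,\qquad \rho_0=T\wedge\inf\{t:d(w_0(t))\le2r\}>0 .
\]
If $\rho\le\rho_0$, then every adapted pair with $\xi(0)=(u_0,0)$ and $\|\xi-\xi_0\|_\rho\le r$ belongs to $\cK(n,\rho)$. We may therefore define recursively
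\[
\xi_{k+1}=\Phi\xi_k\ \text{ on }[0,\rho_k],\qquad
\rho_{k+1}=\sup\{t\le\rho_k:\|\xi_{k+1}-\xi_0\|_t\le r\}.
\]
As above, the $\rho_k$ are stopping times and $\xi_k\in\cK(n,\rho_k)$. The sequence $(\rho_k)$ decreases to a stopping time $\tau$.

Let $e_k(t)=\E\|\xi_{k+1}-\xi_k\|^p_{t\wedge\rho_k}$. The first component of $\xi_1-\xi_0$ is
\[
S_{w_0}(0,F(\cdot,w_0))+\big(S_{w_0}(u_0,0)-S_{u_0}(u_0,0)\big),
\]
so Lemma \ref{det} and Proposition \ref{ito} give $e_0(t)\le Ct$. Since $\rho_k\le\rho_{k-1}$, inequality \eqref{gronwall} gives $e_k(t)\le C\int_0^te_{k-1}(s)\dd s$. Hence $e_k(t)\le(Ct)^{k+1}/(k+1)!$. By Minkowski's inequality, the nondecreasing process
\begin{equation}\label{Lambda}
\Lambda(t)=\sum_{k\ge0}\|\xi_{k+1}-\xi_k\|_{t\wedge\rho_k}\qquad\text{satisfies}\qquad\E\Lambda(t)^p\le Ct .
\end{equation}
In particular, almost surely $\Lambda(T)<\infty$ and $\Lambda(t)\to0$ as $t\downarrow0$.
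\smallskip

\emph{Positivity of $\tau$.} Fix $\omega$ and suppose that $t\le\rho_0$ and $\Lambda(t)\le r$. If $t\le\rho_k$, the triangle inequality gives $\|\xi_{k+1}-\xi_0\|_t\le\Lambda(t)\le r$, and so $t\le\rho_{k+1}$. By induction, $t\le\tau$. This applies to all small $t$, so $\tau>0$ a.s. If $\cO=Z$, then $r=1$ and $\rho_0=T$. Thus $\PP(\tau<t)\le\PP(\Lambda(t)>1)\le Ct$, which is \eqref{tail}.
\smallskip

\emph{The limit.} By \eqref{Lambda}, the $\xi_k$ converge in $\|\cdot\|_\tau$, almost surely and in $L^p(\Omega)$, to an adapted pair $\xi=(w,M)$. It satisfies $\|\xi-\xi_0\|_\tau\le r$, so $\xi\in\cK(n,\tau)$. By \eqref{gronwall} we can pass to the limit in $\xi_{k+1}=\Phi\xi_k$ and obtain $\xi=\Phi\xi$. By Lemma \ref{equiv}, $(w+M,\tau)$ is a local pathwise mild solution.
\end{proof}

\begin{remark}\label{schauder}
Property (U3) enters only through \eqref{strong}, and the proof needs \eqref{strong} only for $g=0$ and $g=F(\cdot,u)-A(u)M$. The argument in \cite{KN} is carried out for $\nu=1$ and uses $\delta$-H\"older continuity of $F(\cdot,u)$. In that setting $g$ is bounded in $\cC^\delta([0,T];X)$. Then (U3) can be replaced by the classical Sobolevskii--Tanabe result, also used in \cite{KN}, that $S_v(0,g)$ is a strict solution with $\sup_t\|S_v(0,g)(t)\|_D\le C\|g\|_{\cC^\delta([0,T];X)}$.
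\end{remark}

The bound \eqref{tail} also yields the maximal solution of \cite[Theorem 3.28]{KN}, by the usual restarting argument.

\begin{theorem}\label{maximal}
Under the assumptions of Theorem \ref{main}, there are a process $u$ and stopping times $\vartheta_j\uparrow\tau_\infty$ such that each $(u,\vartheta_j)$ is a local pathwise mild solution, and every local pathwise mild solution $(\bar u,\bar\tau)$ satisfies $\bar\tau\le\tau_\infty$ and $\bar u=u$ on $[0,\bar\tau)$ a.s. If $\cO=Z$, then
\begin{equation}\label{blowup}
\sup_{t<\tau_\infty}\|u(t)\|_Z=\infty\quad\text{a.s.\ on }\{\tau_\infty<T\}.
\end{equation}
In this case $(u,\widetilde T\wedge\tau_n)$ is a local pathwise mild solution for all $0<\widetilde T<T$ and $n>R$, where $\tau_n=\inf\{t<\tau_\infty:\|u(t)\|_Z\ge n\}$ and $\inf\emptyset=\infty$.
\end{theorem}

\begin{proof}
By uniqueness, two solutions can be glued to a solution on the union of their intervals. So the set of stopping times up to which a solution exists is closed under finite maxima. Its essential supremum $\tau_\infty$ is therefore the limit of an increasing sequence $(\vartheta_j)$ in this set. This proves the first assertion.

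Let $\cO=Z$ and $B=\{\tau_\infty<T,\ \sup_{t<\tau_\infty}\|u(t)\|_Z\le n\}$. Closed balls of $Z$ are closed in $Y$, so $B$ is contained in $B_j=\{\|u(\vartheta_j)\|_Z\le n\}$. Continue $F$ and $\sigma$ as constants in time after $T$, and shift the filtration, the Brownian motion and the coefficients by $\vartheta_j$. Theorem \ref{main}, with initial value $\mathbf 1_{B_j}u(\vartheta_j)$, gives a solution up to a time $\eta_j$ with $\PP(\eta_j<t)\le Ct$, where $C$ does not depend on $j$.

On $B_j$ we append this solution to $u|_{[0,\vartheta_j]}$. By Lemma \ref{equiv}(c), the result is a solution up to $(\vartheta_j+\mathbf 1_{B_j}\eta_j)\wedge T$. Hence $\eta_j\le\tau_\infty-\vartheta_j$ a.s.\ on $B$, and
\[
\PP(B)\le Ct+\PP(\tau_\infty-\vartheta_j\ge t).
\]
Letting $j\to\infty$ and then $t\downarrow0$ gives $\PP(B)=0$. As $n$ was arbitrary, \eqref{blowup} follows.

By \eqref{blowup} we have $\widetilde T\wedge\tau_n<\tau_\infty$ a.s. Finally, $\tau_n>0$ for $n>R$, because $w_0$ is continuous in $Z$ and $\|u(t)-w_0(t)\|_Z\le\Lambda(t)\to0$ as $t\downarrow0$.
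\end{proof}

\begin{remark}\label{variants}
The following variants of the formulation also occur in \cite{KN}.
\begin{enumerate}
\item \emph{Coefficients given on a ball.} Existence up to $\widetilde T\wedge\tau_n$ requires only that $\cO$ contain $\{\|x\|_Z\le n\}$. This ball is closed and convex in both $Y$ and $Z$, so its nearest-point projections $\pi_Y$ and $\pi_Z$ are $1$-Lipschitz in the respective norms. Apply Theorem \ref{maximal} to $A(\pi_Yx)$, $F(t,\pi_Zx)$ and $\sigma(t,\pi_Zx)$, which satisfy (Q1)--(Q4) on all of $Z$.
\item \emph{A random centre.} Suppose that (Q1)--(Q3) are known only on the ball of radius $R$ around $u_0(\omega)$. Partition $\Omega$, up to a null set, into countably many non-null sets $\Omega_j\in\cF_0$ on which $u_0$ lies in a fixed open ball $\cO_j$ of radius $R/2$. Apply Theorem \ref{main} on $\cO_j$, with $u_0$ replaced by the centre of $\cO_j$ outside $\Omega_j$, and use this solution on $\Omega_j$. The uniqueness proof is unchanged, since it compares paths only at the same $\omega$.
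\item \emph{Half-open intervals.} The uniqueness proof also covers solutions on $[0,\tau)$ with $|u|_t<\infty$ for all $t<\tau$, if $\|\xi\|_\tau$ is read as $\sup_{t<\tau}\|\xi\|_t$.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ac} P.~Acquistapace, Evolution operators and strong solutions of abstract linear parabolic equations, \emph{Differential Integral Equations} 1 (1988), 433--457.

\bibitem{AV} A.~Agresti and M.~Veraar, Nonlinear parabolic stochastic evolution equations in critical spaces Part I. Stochastic maximal regularity and local existence, \emph{Nonlinearity} 35 (2022); arXiv:2001.00512.

\bibitem{BTh} S.~Bechtel and E.~Theewis, Strong existence and uniqueness for a class of quasilinear stochastic evolution equations, arXiv:2603.17857 (2026).

\bibitem{BT} A.~Bensoussan and R.~Temam, \'Equations stochastiques du type Navier--Stokes, \emph{J. Funct. Anal.} 13 (1973), 195--222.

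\bibitem{DHN} G.~Dhariwal, F.~Huber and A.~Neam\c tu, On the equivalence of pathwise mild and weak solutions for quasilinear SPDEs, arXiv:2008.10318 (2020).

\bibitem{GZ} N.~Glatt-Holtz and M.~Ziane, Strong pathwise solutions of the stochastic Navier--Stokes system, \emph{Adv. Differential Equations} 14 (2009), 567--600.

\bibitem{HM} M.~Hieber and S.~Monniaux, Pseudo-differential operators and maximal regularity results for non-autonomous parabolic equations, \emph{Proc. Amer. Math. Soc.} 128 (2000), 1047--1053.

\bibitem{HN} A.~Hocquet and A.~Neam\c tu, Quasilinear rough evolution equations, arXiv:2207.04787 (2022).

\bibitem{Ho} L.~Hornung, Quasilinear parabolic stochastic evolution equations via maximal $L^p$-regularity, \emph{Potential Anal.} 50 (2019); arXiv:1611.09241.

\bibitem{KN} C.~Kuehn and A.~Neam\c tu, Pathwise mild solutions for quasilinear stochastic partial differential equations, arXiv:1802.10016. Numbering refers to the version of February 2018.

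\bibitem{PS} P.~Portal and \v Z.~\v Strkalj, Pseudodifferential operators on Bochner spaces and an application, \emph{Math. Z.} 253 (2006), 805--819.

\bibitem{PV} M.~Pronk and M.~Veraar, A new approach to stochastic evolution equations with adapted drift, \emph{J. Differential Equations} 256 (2014); arXiv:1312.0889.

\bibitem{Sch} R.~Schnaubelt, Asymptotic behaviour of parabolic nonautonomous evolution equations, in: \emph{Functional Analytic Methods for Evolution Equations}, Lecture Notes in Math. 1855, Springer, 2004, 401--472.

\bibitem{Ya} A.~Yagi, \emph{Abstract Parabolic Evolution Equations and their Applications}, Springer, 2010.

\end{thebibliography}

\end{document}
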